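\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Scaling factors in the holonomy group of closed Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full holonomy group of a Lorentzian manifold with special holonomy acts on an invariant null line by a subgroup of $\R^*$. We determine, in every dimension, which subgroups occur on closed manifolds. Apart from $\R^+$ and $\R^*$, they are groups of units of a number field, subject to a sharp inequality between the degree of the field and the dimension. The proof rests on a structure theorem: if a closed Lorentzian manifold carries a flat parallel null line bundle, then the parallel null vector field on the holonomy covering is complete and its flow is dense in a compact torus of isometries. We assume no completeness, homogeneity or curvature condition beyond the flatness of this line bundle.
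\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the restrictions that compactness imposes on the disconnected part of a Lorentzian holonomy group. Let $(M,g)$ be a smooth connected Lorentzian manifold of dimension $m=n+2\ge 3$. We write $\Hol(M,g)$ for its full holonomy group and $\Hol^0(M,g)$ for the restricted one, and we call $(M,g)$ \emph{special} if $\Hol^0(M,g)$ acts indecomposably but not irreducibly. In this case $\Hol^0(M,g)$ preserves a unique null line. The full group preserves it too \cite[Theorem 1]{BLL}, so that
\[
\Hol(M,g)\subset(\R^*\times \mathrm{O}(n))\ltimes\R^n
\]
and $M$ carries a parallel bundle $\cL$ of null lines. The projection $\Lambda$ of $\Hol(M,g)$ to $\R^*$ is the holonomy group of $\cL$ \cite[Section 3]{BLL}. We call it the \emph{scaling group}. If $\cL$ is curved, then $\Lambda$ is $\R^+$ or $\R^*$. If $\cL$ is flat, then $\Lambda$ is a quotient of $\pi_1(M)$. It is then invisible to the restricted holonomy, and it is the obstruction to extending a local parallel null vector field to all of $M$.

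The restricted holonomy groups are classified by the work of B\'erard-Bergery and Ikemakhen \cite{BI}, Leistner \cite{Lei} and Galaev \cite{Gal}. For the full groups, Baum, L\"arz and Leistner \cite{BLL} constructed non-compact manifolds whose scaling group is generated by an arbitrary positive number, and one for which it is not finitely generated. For closed manifolds, infinite countable scaling groups have so far been studied through particular geometries. Lorentzian examples come from lattices in the group $\mathrm{Sol}$, and they include compact quotients of a non-flat plane wave \cite{ABZ}; see also \cite[Remark 4.7]{HKMZ}. Derdzinski and Terek call a manifold with a flat parallel null line bundle \emph{dilational} if $\Lambda$ is infinite, and they constructed closed dilational manifolds with parallel Weyl tensor in higher signature \cite{DT,Ter}. In these examples the scaling factors are eigenvalues of integer matrices by construction. To our knowledge, it was not known whether this is forced on a general closed Lorentzian manifold, for instance whether $\Lambda$ can be generated by $2$.

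Our main result is the complete list. We say that $\Lambda\subset\R^*$ is a \emph{unit group of degree $d$} if $\Q(\Lambda)$ is a number field of degree $d$ and all elements of $\Lambda$ are algebraic integers, hence units. Such a group is finitely generated, by Dirichlet's unit theorem. It is \emph{reciprocal} if the map $\lambda\mapsto\lambda^{-1}$ on $\Lambda$ extends to an automorphism of $\Q(\Lambda)$. We put
\[
\nu(\Lambda):=\begin{cases}
1&\text{if $\Lambda$ is cyclic, and is contained in $\R^+$ or reciprocal,}\\
2&\text{otherwise, if $\Lambda$ is generated by two elements or reciprocal,}\\
3&\text{in all remaining cases.}
\end{cases}
\]

\begin{theo}\label{main}
Let $m\ge3$. A subgroup $\Lambda\subset\R^*$ is the scaling group of a closed special Lorentzian manifold of dimension $m$ if, and only if, one of the following holds:
\begin{enumerate}
\item $\Lambda=\R^+$ or $\Lambda=\R^*$;
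\item $\Lambda$ is a unit group of degree $d$, and $m\ge d+\nu(\Lambda)$.
\end{enumerate}
\end{theo}

The theorem settles the realisation problem on closed manifolds for the $\R^*$-part of the holonomy group. We do not classify the $\mathrm{O}(n)$-part. The arithmetic in Theorem \ref{main} comes from a torus action, which exists also when the holonomy is decomposable.

\begin{theo}\label{torus}
Let $(M,g)$ be a closed Lorentzian manifold with a flat parallel null line bundle $\cL$. Let $\hM\to M$ be the covering that corresponds to the kernel of the holonomy representation of $\cL$, and let $V\neq0$ be a parallel section of $\cL$ over $\hM$. Then $V$ is complete, and the closure of its flow in the isometry group of $\hM$ is a compact torus.
\end{theo}

The closest earlier work concerns the case $\hM=M$ of a global parallel null vector field. There completeness of $V$ is automatic. Compactness of the closure was conjectured by Mehidi and Zeghib, who proved it when the foliation $V^\perp$ is not minimal and in one further case \cite{MZ}; for locally homogeneous plane waves it is proved in \cite{HKMZ}. Theorem \ref{torus} includes that statement, but for Theorem \ref{main} we need the dilational case. Then $\hM$ is non-compact, $V$ is unbounded with respect to every Riemannian metric lifted from $M$, and $g$ may be geodesically incomplete.

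Theorem \ref{main} has relatives in Riemannian geometry. The periods of the \'Alvarez class of a Riemannian flow are logarithms of algebraic integers \cite{Noz}, and the similarity ratios of locally conformally product manifolds are algebraic units \cite{Fla}. Both results use tori obtained from the structure theory of Riemannian foliations, see \cite{Car}. Our passage from a torus to units follows the same pattern. The existence of the torus needs a different argument, because the flow along $\cL$ is a priori Riemannian only inside the leaves of $\cL^\perp$.

In Section \ref{sec-screen} we measure the derivative of the flow of $V$ by a boost and a shear. In Section \ref{sec-complete} we show that the shear controls the boost, which gives completeness. In Section \ref{sec-shear} we find arbitrarily long orbit segments of bounded shear and deduce Theorem \ref{torus}. The conditions in Theorem \ref{main} are shown to be necessary in Section \ref{sec-units} and sufficient in Section \ref{sec-construction}.

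\section{The flow of the parallel vector field and the screen bundle}\label{sec-screen}

Until the end of Section \ref{sec-units}, $M$, $\hM$ and $V$ are as in Theorem \ref{torus}. The deck group $\Gamma$ of $\hM\to M$ acts by $\gamma_*V=\chi(\gamma)V$, and $\chi$ is an isomorphism from $\Gamma$ onto the holonomy group $\Lambda$ of $\cL$. The field $V$ is Killing, and its local flow $\phi_s$ satisfies
\begin{equation}\label{conj}
\gamma\circ\phi_s\circ\gamma^{-1}=\phi_{\chi(\gamma)s}.
\end{equation}
The form $\omega:=g(V,\cdot)$ is parallel, and $\gamma^*\omega=\chi(\gamma)^{-1}\omega$. By a \emph{leaf} we mean a leaf of $\cL^\perp=\ker\omega$. Passing to a double covering of $M$ does not change $\hM$, so in Sections \ref{sec-screen}--\ref{sec-shear} we assume $\Lambda\subset\R^+$.

Choose on $M$ a nowhere vanishing section $U$ of $\cL$ and a null vector field $Z_0$ with $g(U,Z_0)=1$. On $\hM$ we have $U=rV$, and we may assume $r>0$. Then $r\circ\gamma=\chi(\gamma)\,r$. Put
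\[
Z:=rZ_0,\qquad\theta:=g(Z,\cdot),\qquad S:=\{V,Z\}^\perp\cong\cL^\perp/\cL .
\]
Every vector decomposes as $X=\theta(X)V+X^S+\omega(X)Z$. The screen bundle $S$ has the metric connection $\nabla^S_XY=(\nabla_XY)^S$.

Norms $|\cdot|$ and lengths refer to the Riemannian metric on $M$, and to its lift, that equals $g$ on $S$ and for which $U,Z_0$ are orthonormal and orthogonal to $S$. Thus $|Z|=|\theta|=r$ and $|V|=|\omega|=1/r$. The letters $C$ and $c$ denote positive constants that depend only on these data and may change from line to line. Since $\nabla_XZ$ is orthogonal to $V$ and $Z$, it equals $r(\nabla_XZ_0)^S$. By compactness of $M$,
\begin{equation}\label{bounds}
|\nabla_XZ|\le Cr|X|,\qquad|dr(X)|\le Cr|X|.
\end{equation}

A \emph{segment} is a pair $(p,s)$ such that $q:=\phi_s(p)$ is defined. Its \emph{shear} is the vector $a=a(p,s)\in S_p$ given by
\begin{equation}\label{shear}
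(d\phi_s)^{-1}Z_q=Z_p+a-\tfrac12|a|^2V_p .
\end{equation}
We put $R:=\max\{r(p),r(q)\}$ and
\[
\ell:=\frac{|s|}{R},\qquad\ell^+:=\frac{|s|}{\min\{r(p),r(q)\}},\qquad\sigma:=\frac{|a|}{R}.
\]
By \eqref{conj} we have $a(\gamma p,\chi(\gamma)s)=\chi(\gamma)\,d\gamma(a(p,s))$, so these three numbers are $\Gamma$-invariant. Since $|a|^2=-2g(d\phi_sZ_p,Z_q)$, they are also the same for the \emph{reversed} segment $(q,-s)$.

Along an orbit, $d\phi_s$ identifies the spaces $S\cong\cL^\perp/\cL$ isometrically. With this identification,
\begin{equation}\label{additive}
a(p,s+s')=a(p,s)+a(\phi_s(p),s').
\end{equation}
From \eqref{shear} we also read off that, for $X\in T_p\hM$,
\begin{equation}\label{dphi}
|(d\phi_sX)^S|=|X^S-\omega(X)a|,\qquad
\theta(d\phi_sX)=\theta(X)+g(a,X)-\tfrac12|a|^2\omega(X).
\end{equation}

Now let $(p(\tau),s(\tau))$ be a curve of segments, so that $\dot q=d\phi_s\dot p+\dot sV$. As $\phi_s$ is an isometry and $[V,Z]=\nabla_VZ$, the covariant derivative of the left-hand side of \eqref{shear} is $(d\phi_s)^{-1}\nabla_{\dot q}Z$. Taking $S$-components and using \eqref{bounds} gives
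\begin{equation}\label{da}
|\nabla^S_\tau a|\le C\big(r(p)|\dot p|+r(q)|\dot q|\big).
\end{equation}
Keeping $p$ fixed, we obtain in particular
\begin{equation}\label{linear}
|a(p,s)|\le C|s|,\qquad|r(q)-r(p)|\le C|s|.
\end{equation}

To \emph{slide} a segment along a piecewise smooth path $p(\tau)$ means to choose $s(\tau)$ such that $\theta(\dot q)=0$. By \eqref{dphi} this is the ordinary differential equation
\begin{equation}\label{slide}
\dot s=-\theta(\dot p)-g(a,\dot p)+\tfrac12|a|^2\omega(\dot p),
\end{equation}
and its solutions satisfy
\begin{equation}\label{speed}
|\dot q|\le|\dot p|+\big(|a|+r(q)\big)|\omega(\dot p)|.
\end{equation}
In particular, $|\dot q|\le|\dot p|$ if the path lies in a leaf.

\section{Completeness of the parallel vector field}\label{sec-complete}

\begin{prop}\label{boost}
For every $\sigma_0>0$ there is a $K$ such that all segments with $\sigma\le\sigma_0$ satisfy $K^{-1}\le r(q)/r(p)\le K$. Moreover, $V$ is complete.
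\end{prop}

\begin{proof}
Let $\Phi_t$ be the flow of $U$, which is complete. The function $j_t:=(r\circ\Phi_t)/r$ descends to $M$. It is the Jacobian of $\Phi_t$ with respect to the volume of $g$, because $\operatorname{div}U=U(\log r)$.

Suppose that $\sigma\le\sigma_0$ and $r(q)\le r(p)/K$. The other inequality follows by reversing the segment. We slide the segment along a path with $|\dot p|\le1$, defined on an interval of length at most the diameter of $M$. As long as the solution exists and $r(q)\le r(p)$, the estimates \eqref{speed} and \eqref{da} give
\[
|\dot q|\le2+|a|/r(p),\qquad|\nabla^S_\tau a|\le C\big(r(p)+|a|\big).
\]
By \eqref{bounds} and Gronwall's lemma, $|a|/r(p)$ and $|\dot q|$ are bounded in terms of $\sigma_0$. Hence $\log(r(q)/r(p))$ changes by at most a constant $C_1=C_1(\sigma_0)$. If $K\ge4e^{C_1}$, then $r(q)<r(p)/2$ as long as the solution exists. By \eqref{slide}, $s$ stays bounded.

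We check that the solution exists along the whole path. Segments are parametrised by $(p,t)\in\hM\times\R$, where $q=\Phi_t(p)$ and $s=\int_0^tr(\Phi_{t'}p)\,dt'$, so it suffices to bound $t$. Let $\theta_0:=g(Z_0,\cdot)$ and $J_{t'}:=d\Phi_{t'}\dot p$. The condition $\theta(\dot q)=0$ reads $\dot t=-\theta_0(J_t)$. Since $\theta_0(U)=1$, we have $\partial_{t'}\big(\theta_0(J_{t'})\big)=d\theta_0(U,J_{t'})$, which depends only on $J_{t'}$ modulo $\cL$. For $t'$ between $0$ and $t$, the vector $J_{t'}$ agrees modulo $\cL$ with $d\phi_{s'}\dot p$ for some $|s'|\le|s|$. By \eqref{dphi} and \eqref{linear}, its norm modulo $\cL$ is at most $2+C|s|/r(p)$, which is bounded. So $|\dot t|$ grows at most linearly in $|t|$, and $t$ stays bounded.

Since $r(q)\neq r(p)$ during the sliding, the sign of $t$ does not change. Say it is positive; otherwise we reverse the time of $\Phi$. Every point of $M$ is the projection of the end point of one of our paths. So for every $x\in M$ there is a $t>0$ with $j_t(x)<1/2$. By compactness, finitely many values of $t$ suffice, and the identity $j_{t+t'}=j_t\cdot(j_{t'}\circ\Phi_t)$ shows that $j_t\to0$ uniformly as $t\to\infty$. This contradicts $\int_Mj_t\,d\vol=\vol(M)$ and proves the first statement.

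If the orbit of $V$ through $p$ were incomplete, say in positive time, then $\int_0^\infty r(\Phi_tp)\,dt$ would be finite. By \eqref{linear}, $\sigma$ would be bounded on all segments $(p,s)$ with $s>0$, while $r(q)$ takes arbitrarily small values. This contradicts the first statement.
\end{proof}

The segments with $|s|\le x\,r(p)$ now form a compact set modulo $\Gamma$. Applying this to a segment or to its reverse, we obtain a function $y$ such that
\begin{equation}\label{uniform}
\ell\le x\quad\Longrightarrow\quad\ell^+\le y(x).
\end{equation}
Moreover, by \eqref{linear}, equation \eqref{slide} has a global solution along every path in a leaf.

The next lemma is a variant of Glaeser's inequality for positive functions. It shows that the shear grows sublinearly.

\begin{lem}\label{sublinear}
Every segment with $\ell\ge2$ satisfies $\sigma\le C\ell/\log\ell$. If the ratio of the values of $r$ at two points of the same leaf is uniformly bounded, then every segment satisfies $\sigma\le C\sqrt\ell$.
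\end{lem}

\begin{proof}
We may assume $s>0$ and $a\ne0$. Let $p(\tau)$, $\tau\ge0$, be the curve tangent to $S$ whose velocity is $\nabla^S$-parallel, with $\dot p(0)=a/|a|$. It exists for all time, since it comes from a flow on the unit sphere bundle of $S$ over $M$. Sliding along it gives $\dot s=-g(a,\dot p)$. The zero function solves this equation, so $s(\tau)>0$ for all $\tau$.

By \eqref{bounds}, \eqref{da} and \eqref{speed} we have $\ddot s\le CR\,e^{C\tau}$, where $s$, $a$, $R$ without argument refer to $\tau=0$. Therefore
\[
0<s(\tau)\le s-|a|\tau+C'R\,e^{C\tau},
\]
and the choice $e^{C\tau}=\ell$ gives the first claim. Under the additional assumption we have $\ddot s\le CR$. Then $s-|a|\tau+CR\tau^2>0$ for all $\tau\ge0$, which gives $|a|^2\le4CRs$.
\end{proof}

\begin{rem}
Hanounah and Mehidi \cite{HM} showed that on a closed Lorentzian manifold with a parallel null line bundle $\cL$, the leaves of $\cL^\perp$ are geodesically complete as soon as the leaves of $\cL$ are, and that this can fail. By Proposition \ref{boost} it never fails if $\cL$ is flat.
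\end{rem}

\section{Long segments of bounded shear}\label{sec-shear}

The main step towards Theorem \ref{torus} is the following.

\begin{prop}\label{long}
There is a sequence of segments for which $\ell\to\infty$ and $\sigma$ is bounded.
\end{prop}

The proof depends on the behaviour of $r$ along the leaves. We call a path in a leaf \emph{ascending} if $r$ grows by a factor larger than $4$ from its initial point to its end point, and \emph{descending} if the reversed path is ascending. These notions also make sense for paths in $M$.

\begin{lem}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(I)] There is a continuous function $\bar r$ on $\hM$ that is constant on leaves and satisfies $\bar r\circ\gamma=\chi(\gamma)\bar r$ and $r\le\bar r\le Cr$.
\item[(II)] There are a non-empty compact union of leaves $X\subset M$ and a number $D$ such that from every point of $X$ there start an ascending and a descending path of length at most $D$.
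\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{bounds} there is a $C_0$ with $|Z(1/r)|\le C_0$. So the flow $\zeta_\tau$ of $Z$ is defined at $p$ for $C_0|\tau|<1/r(p)$, and it changes $1/r$ by at most $C_0|\tau|$. It preserves $\omega$, because $\omega$ is closed and $\omega(Z)=1$. For a leaf $F\subset\hM$ put $w(F):=\inf_F1/r$.

Suppose that $w(F)>0$ and $2C_0|\tau|<w(F)$. Then $\zeta_\tau$ maps $F$ onto an open subset of a leaf $F'$. On the closure of this subset in $F'$ we have $1/r>C_0|\tau|$, so $\zeta_{-\tau}$ is defined near every point of the closure. It maps a connected neighbourhood in $F'$ of such a point into one leaf, which must be $F$. Hence $\zeta_\tau(F)=F'$ and $|w(F')-w(F)|\le C_0|\tau|$.

Thus $\{w>0\}$ is open and $w$ is continuous on it. If it is all of $\hM$, then $\bar r:=1/w$ satisfies (I), since $\bar r/r$ is a continuous function on $M$.

Otherwise the image of $\{w=0\}$ in $M$ is a non-empty compact union of leaves. Let $X$ be a minimal set of the foliation contained in it. An ascending path starts from every point of $X$. Such a path can be moved to nearby initial points, so by compactness the lengths can be bounded uniformly.

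Concatenate $k$ of these paths, reverse the result, and lift it so that its initial point $p_k$ lies in a fixed compact subset of $\hM$. Along this path $r\le C$, and at its end $r\le C4^{-k}$. For $|\tau|$ below a bound independent of $k$, the map $\zeta_\tau$ is defined along the path and at most doubles $r$. So $\inf r=0$ on every leaf that passes sufficiently close to a limit point of the $p_k$. By minimality, $\inf r=0$ on every leaf over $X$. Hence a descending path starts from every point of $X$, and again the lengths can be bounded uniformly.
\end{proof}

\subsection{Proof of Proposition \ref{long} in case (I)}

We show that $\sigma$ is bounded on all segments. The formula $\Psi_t(p):=\phi_{t\bar r(p)}(p)$ defines a continuous flow that descends to $M$. It preserves the volume: in a flow box for $V$ it translates each orbit by a constant amount. It acts on continuous sections of $S$ by pull-back with $d\phi$, and this action $\Psi_t^*$ preserves the supremum norm $\|\cdot\|$ and the $L^2$-product. The sections
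\[
b_t(p):=a\big(p,t\bar r(p)\big)/\bar r(p)
\]
descend to $M$. By \eqref{additive} and Lemma \ref{sublinear},
\begin{equation}\label{cocycle}
b_{t+t'}=b_t+\Psi_t^*b_{t'},\qquad\|b_t\|\le C\sqrt{|t|}.
\end{equation}
Put $A(T):=\sup_{0\le t\le T}\|b_t\|$, so that $A(2T)\le2A(T)$. Assume that $A$ is unbounded, and consider only those $T$ with $A(T)\ge1$. We use the Ces\`aro means $\bar b_T:=\frac1T\int_0^Tb_t\,dt$, a standard device for cocycles. By \eqref{cocycle}, the section $b_t+\Psi_t^*\bar b_T$ is the mean of $b$ over $[t,T+t]$. Hence
\begin{equation}\label{cesaro}
\big\|b_t+\Psi_t^*\bar b_T-\bar b_T\big\|\le\frac{3t}{T}A(T)\qquad\text{for }0\le t\le T.
\end{equation}

We claim that the sections $\bar b_T/A(T)$ are equicontinuous. Join $p$ to $p'$ by a path of length $\delta\le1$, and identify the screens along it by parallel transport. Write $A=A(T)$. For $0\le t\le T$, slide the segment $(p,s)$ with $s=t\bar r(p)$ along this path. During the sliding, the values of $r$ at both ends are comparable to $\bar r(p)$. So \eqref{da} and \eqref{speed} give $|\nabla^S_\tau a|\le C(\bar r(p)+|a|)|\dot p|$. By Gronwall's lemma and \eqref{slide} the solution exists, and it ends in a segment $(p',s')$ with
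\[
|a(p',s')-a(p,s)|\le C\delta A\,\bar r(p),\qquad|s'-s|\le C\delta A^2\,\bar r(p).
\]
By \eqref{additive} and the second part of Lemma \ref{sublinear}, it follows that
\[
|a(p',s')-a(p',s)|\le C\sqrt\delta\,A\,\bar r(p).
\]
With $\kappa:=\bar r(p)/\bar r(p')$ we get $|b_t(p)-\kappa^{-1}b_{\kappa t}(p')|\le C\sqrt\delta\,A$. The number $\kappa$ does not depend on $t$, and it tends to $1$ uniformly as $\delta\to0$. Averaging over $t$ yields, for small $\delta$,
\[
|\bar b_T(p)-\bar b_T(p')|\le C\big(\sqrt\delta+|\kappa-1|\big)A,
\]
which proves the claim.

Let $Y$ be a uniform limit of $\bar b_T/A(T)$ along a sequence $T\to\infty$. Dividing \eqref{cesaro} by $A(T)$, with $t$ fixed, shows that $\Psi_t^*Y=Y$. By \eqref{cocycle}, the function $t\mapsto\int_Mg(b_t,Y)\,d\vol$ is then linear and $O(\sqrt{|t|})$, so it vanishes. Hence $\int_Mg(\bar b_T,Y)\,d\vol=0$ for all $T$, and therefore $Y=0$. By the Arzel\`a--Ascoli theorem, $\|\bar b_T\|=o(A(T))$.

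Now \eqref{cesaro} gives $A(T/64)\le\big(\frac3{64}+o(1)\big)A(T)$. So $A(64^jT_0)\ge16^jA(T_0)$ for some $T_0$ and all $j$. This contradicts $A(T)\le C\sqrt T$. Thus $A$ is bounded, and so is $\sigma$.\qed

\subsection{Proof of Proposition \ref{long} in case (II)}

We only consider segments over $X$. Assume that for these $\sigma\to\infty$ as $\ell\to\infty$. We will show that the shear then grows linearly, contrary to Lemma \ref{sublinear}.

A \emph{move} is the sliding of a segment along a path of length at most $D$ in a leaf. It changes $r(p)$ and $r(q)$ by bounded factors. Identify the screens along the path by parallel transport, and let $\xi:=\int\dot p^S\,d\tau$, so that $|\xi|\le D$. By \eqref{da}, \eqref{slide} and \eqref{speed}, the new values $a'$ and $s'$ satisfy
\begin{equation}\label{move}
|a'-a|\le CR,\qquad|s'-s+g(a,\xi)|\le CR.
\end{equation}
So the relative changes of $|a|$ and $s$ are at most $C/\sigma$ and $C(\sigma+1)/\ell$. Both tend to $0$ as $\ell\to\infty$, by our assumption and by Lemma \ref{sublinear}. We can therefore fix $\ell_*\ge2$ and $N\ge1$ such that, whenever $\ell\ge\ell_*$:
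\begin{itemize}
\item $\sigma\ge1$;
\item a move changes $|a|$ and $|s|$ by a factor of at most $2^{1/4}$ in either direction;
\item a move changes $\ell$ and $\ell^+$ by a factor of at most $2^N$ in either direction.
\end{itemize}
For such segments, an ascending move at least halves $|s|/r(p)$, and a descending move at least doubles it.

\smallskip\noindent
\emph{Step 1. Every segment with $\ell\ge\ell_*$ satisfies}
\begin{equation}\label{power}
\ell^+\le C\ell^N,\qquad\sigma\ge c\sqrt\ell .
\end{equation}
After reversing the segment if necessary, $\ell=|s|/r(p)$. Apply ascending moves until $\ell$ drops below $\ell_*$, and suppose that this happens at move $j+1$. Then $2^j\le\ell$. The segment reached after $j$ moves has $\ell_*\le\ell_j\le2^N\ell_*$. So $\sigma_j/\ell_j\ge c$, and $\ell_j^+\le C$ by \eqref{uniform}. Each move changes $\sigma/\ell=|a|/|s|$ by a factor of at most $2^{1/2}$. Going back to the original segment, we find $\ell^+\le C2^{Nj}\le C\ell^N$ and $\sigma/\ell\ge c\,2^{-j/2}\ge c\,\ell^{-1/2}$.

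\smallskip\noindent
\emph{Step 2. There are $c_1>0$ and $\ell_1\ge\ell_*$ such that for every $p$ over $X$ there is a unit vector $e_p\in S_p$ with}
\begin{equation}\label{cone}
g\big(a(p,s),e_p\big)\ge c_1|a(p,s)|\qquad\text{whenever $s>0$ and $\ell\ge\ell_1$.}
\end{equation}
Fix an infinite sequence of consecutive descending paths of length at most $D$, starting at $p$, and identify the screens along it with $S_p$. Let $\xi_j$ be the sum of the vectors $\xi$ of the first $j$ paths. Let $e$ be a limit point of $-\xi_j/j$, so that $|e|\le D$.

Take a segment $(p,s)$ with $s>0$ and $\ell>y(\ell_*)$, and apply the corresponding moves. By \eqref{uniform} and induction, the $j$-th segment has $\ell_j^+\ge s_j/r(p_j)\ge2^j\ell$ and $\ell_j\ge\ell_*$. Then \eqref{power} gives
\[
\ell_j\ge c\,(2^j\ell)^{1/N},\qquad\eta:=\sum_{j\ge0}\frac1{\sigma_j}\le C\ell^{-1/(2N)}.
\]
By \eqref{move} we have $|a_{j+1}-a_j|\le C|a_j|/\sigma_j$. For large $\ell$ it follows that $|a_j-a|\le C\eta|a|\le|a|/2$ and $R_j=|a_j|/\sigma_j\le C\eta|a|$ for all $j$. Summing the second estimate in \eqref{move} gives
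\[
s_j\le s-g(a,\xi_j)+C\eta j|a|.
\]
On the other hand, Lemma \ref{sublinear} gives $s_j\ge c|a_j|\log\ell_j$, so $\liminf s_j/j\ge c|a|$. Dividing by $j$ and passing to the limit, we get $g(a,e)\ge(c-C\eta)|a|$. The constants do not depend on $p$. For large $\ell$ this shows that $e\ne0$ and that \eqref{cone} holds with $e_p:=e/|e|$.

\smallskip\noindent
\emph{Step 3. Conclusion.} Fix $p$ over $X$ and identify the screens along its orbit with $S_p$. Fix $h>y(\ell_1)$, and define points on this orbit by
\[
s_0:=0,\qquad p_i:=\phi_{s_i}(p),\qquad s_{i+1}:=s_i+h\,r(p_i).
\]
Then $s_i\to\infty$, since $r$ has a positive minimum on compact sets. For $i<i'$, let $a_{ii'}$ be the shear of the segment from $p_i$ to $p_{i'}$. This segment has $\ell^+\ge h$, hence $\ell\ge\ell_1$ by \eqref{uniform}. So \eqref{cone} applies to it, and $|a_{ii'}|\ge r(p_i)$.

Cover the unit sphere of $S_p$ by $N_0$ balls of radius $c_1/2$ with centres on the sphere. For every $k$ there are a centre $e$ and indices $i_1<\dots<i_\mu<k$ such that $|e_{p_{i_\alpha}}-e|\le c_1/2$ for all $\alpha$, and
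\[
\sum_{\alpha=1}^\mu r(p_{i_\alpha})\ge\frac1{N_0}\sum_{i<k}r(p_i)=\frac{s_k}{N_0h}.
\]
Put $i_{\mu+1}:=k$. By \eqref{additive} and \eqref{cone},
\[
|a_{i_1k}|\ge\sum_{\alpha=1}^\mu g\big(a_{i_\alpha i_{\alpha+1}},e\big)\ge\frac{c_1}2\sum_{\alpha=1}^\mu r(p_{i_\alpha})\ge c\,s_k .
\]
Thus the segment from $p_{i_1}$ to $p_k$ has $\sigma/\ell\ge c$, and $s_k-s_{i_1}\ge c\,s_k$ by \eqref{linear}. By \eqref{uniform} we have $r(\phi_sp)=o(s)$ as $s\to\infty$, so the maximum of $r$ between $p_0$ and $p_k$ is $o(s_k)$. Hence $\ell\to\infty$ for these segments as $k\to\infty$. This contradicts Lemma \ref{sublinear}.\qed

\subsection{Proof of Theorem \ref{torus}}

Completeness is part of Proposition \ref{boost}. Let $(p_j,s_j)$ be segments as in Proposition \ref{long}. After applying deck transformations we may assume that the $p_j$ lie in a compact set, and then $|s_j|\to\infty$. Choose $\gamma_j\in\Gamma$ such that the points $\gamma_jq_j$ also lie in a compact set, and put $f_j:=\gamma_j\circ\phi_{s_j}$.

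By Proposition \ref{boost}, the ratios $r(q_j)/r(p_j)$ are bounded above and away from $0$. Hence so are the numbers $\chi(\gamma_j)=r(\gamma_jq_j)/r(q_j)$. As $\sigma$ is bounded, \eqref{dphi} shows that the differentials of the $f_j$ at $p_j$ are bounded.

The isometry group $G$ of $\hM$ is a Lie group that acts properly on the bundle of orthonormal frames, where it preserves a parallelism; see \cite[Chapter I]{Kob}. So a subsequence of the $f_j$ converges in $G$. If $\Gamma$ is trivial, this is a subsequence of the $\phi_{s_j}$. Otherwise fix $\gamma\in\Gamma$ with $\chi(\gamma)\ne1$. Since $\Gamma$ is abelian, \eqref{conj} gives
\[
\gamma f_j\gamma^{-1}f_j^{-1}=\phi_{s_j'},\qquad s_j':=\chi(\gamma_j)\,(\chi(\gamma)-1)\,s_j .
\]
The left-hand side converges along the subsequence, and $|s_j'|\to\infty$. In both cases the homomorphism $\phi:\R\to G$ is not proper. A one-parameter subgroup of a Lie group is either proper or relatively compact. So the closure of $\phi(\R)$ is compact, connected and abelian, that is, a torus.\qed

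\section{Algebraic units and dimension bounds}\label{sec-units}

We now drop the assumption $\Lambda\subset\R^+$. Let $\T$ be the torus of Theorem \ref{torus}, $k$ its dimension and $\ft$ its Lie algebra, viewed as a space of Killing fields on $\hM$. By \eqref{conj}, $\Gamma$ normalises $\T$.

\begin{prop}\label{units}
The group $\Lambda$ is a unit group whose degree $d$ divides $k$. If $\omega(Y)\not\equiv0$ for some $Y\in\ft$, then $\Lambda$ is reciprocal.
\end{prop}

\begin{proof}
Let $\Xi\subset\ft^*$ be the weight lattice of $\T$. Since $V$ generates a dense subgroup, $\xi\mapsto\xi(V)$ maps $\Xi$ isomorphically onto a subgroup $\fa\subset\R$ of rank $k\ge1$. The automorphism $\xi\mapsto\xi\circ\gamma_*$ of $\Xi$ corresponds to multiplication by $\chi(\gamma)$ on $\fa$. So $\lambda\fa=\fa$ for all $\lambda\in\Lambda$, and the elements of $\Lambda$ are algebraic integers. The ring $\K:=\Q[\Lambda]\subset\R$ acts faithfully on the $k$-dimensional $\Q$-vector space $\Q\fa$. Hence $\K$ is a number field, and its degree divides $k$.

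For $Y\in\ft$ the function $\omega(Y)$ is constant, because $\omega$ is closed and $\T$-invariant. So $\omega$ defines an element of $\ft^*\cong\Q\fa\otimes_\Q\R$, and $\omega\circ\gamma_*=\chi(\gamma)^{-1}\omega$. If this element is non-zero, it is a common eigenvector of $\K$. The eigenvalue is a ring homomorphism $\K\to\R$ that sends every $\lambda\in\Lambda$ to $\lambda^{-1}$, hence an automorphism of $\K$.
\end{proof}

\begin{prop}\label{dimension}
If $\Lambda$ is infinite, then $m\ge k+\nu(\Lambda)$.
\end{prop}

\begin{proof}
The group $\Gamma$ acts properly discontinuously and cocompactly on the orbit space $\hB:=\hM/\T$. We first show that this action is free. Suppose that $\gamma\ne1$ and $\gamma p=t_0p$ with $t_0\in\T$. Then
\[
\gamma(tp)=(\gamma t\gamma^{-1})\,t_0\,p\qquad\text{for all }t\in\T.
\]
The endomorphism $t\mapsto\gamma t\gamma^{-1}t^{-1}$ of $\T$ is surjective, since its dual is multiplication by $\chi(\gamma)-1\ne0$ on $\fa$. So it takes the value $t_0^{-1}$, and $\gamma$ has a fixed point in $\hM$. This is impossible. Hence $\hB\to B:=\hB/\Gamma$ is a covering, and $\Lambda$ is a quotient of $\pi_1(B)$.

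As $\T$ acts effectively, its principal orbits have dimension $k$. If $m-k\ge3$ there is nothing to prove. If $m-k\le2$, then by the slice theorem $\hB$ is a topological manifold of dimension $m-k$, possibly with boundary \cite[Chapter IV]{Bre}. So $B$ is a compact connected manifold with infinite fundamental group. In particular $m-k\ge1$. If $m-k=1$, then $B$ is a circle, $\hB$ is a line and $\Lambda$ is cyclic. This finishes the proof if $\Lambda$ is reciprocal.

If $\Lambda$ is not reciprocal, then $\omega$ vanishes on the $\T$-orbits by Proposition \ref{units}. Averaging a $\Gamma$-invariant Riemannian metric over $\T$ gives a metric invariant under both groups. Let $W$ be its unit normal to $\ker\omega$ with $\omega(W)>0$. This field is complete, $\T$-invariant and nowhere tangent to an orbit, and $\gamma_*W=\operatorname{sign}(\chi(\gamma))\,W$. So it induces a flow on $\hB$ without stationary points.

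Let $m-k=1$. An element with $\chi(\gamma)<0$ would reverse the orientation of the line $\hB$ and so have a fixed point. Hence $\Lambda\subset\R^+$ and $\nu(\Lambda)=1$.

Let $m-k=2$. The flow descends to $B$ or to a double covering of $B$. By the Lefschetz fixed point theorem, the compact surface $B$ has Euler characteristic $0$. So $\pi_1(B)$ is generated by two elements, and $\nu(\Lambda)\le2$.
\end{proof}

This proves that the conditions in Theorem \ref{main} are necessary. Indeed, if $\cL$ is not flat, then $\Lambda$ contains a non-trivial connected subgroup and equals $\R^+$ or $\R^*$. If $\cL$ is flat and $\Lambda$ is finite, then $d=\nu(\Lambda)=1$. If $\cL$ is flat and $\Lambda$ is infinite, then Propositions \ref{units} and \ref{dimension} give $m\ge k+\nu(\Lambda)\ge d+\nu(\Lambda)$.

\section{Construction of closed manifolds with prescribed scaling group}\label{sec-construction}

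To ensure that our examples are special, we use the following criterion from \cite[Section 5]{BLL}. Suppose that on some open set the metric has the form
\begin{equation}\label{wave}
2\,dv\,du+2f\,du^2+h,
\end{equation}
where $(N,h)$ is an $n$-dimensional Riemannian manifold and $f$ is a function of $v$, $u$ and the point of $N$. If the Hessian of $f$ along $N$ is non-degenerate at some point, then the holonomy algebra contains $\R^n$. In particular, it acts indecomposably.

\subsection{Finite and open scaling groups}
Let $(N,h)$ be the round sphere $S^n$ and $f_0$ an even Morse function on it. Consider the metric \eqref{wave} on $\R^2/\Z^2\times S^n$. For $f=f_0$ the scaling group is trivial. For $f=\cos(2\pi v)f_0$ the bundle $\cL$ is orientable and curved, so the scaling group is $\R^+$. The quotients of these two manifolds by the free isometric involution $(v,u,x)\mapsto(-v,-u,-x)$ have scaling groups $\{\pm1\}$ and $\R^*$.

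\subsection{Torus bundles over number fields}
Let $\Lambda$ be an infinite unit group of degree $d$, let $\K=\Q(\Lambda)$, and let $m\ge d+\nu(\Lambda)$. The ring of integers $\mathcal O_\K$ is a $\Lambda$-invariant lattice in $E:=\K\otimes_\Q\R$. The inclusion $\K\subset\R$ gives a linear coordinate $v$ on $E$ with $v\circ\lambda=\lambda v$.

Let $B$ be a closed manifold of dimension $m-d$ with an epimorphism $\pi_1(B)\to\Lambda$, and let $\hB$ be the corresponding covering. With the diagonal action of $\Lambda$, the quotient
\[
M:=\big(E/\mathcal O_\K\times\hB\big)/\Lambda
\]
is a closed manifold of dimension $m$. Torus bundles of this kind appear in \cite{OT,Fla}, and boosts are coupled with deck transformations in a similar way in \cite[Section 5]{BLL}. We construct metrics on $M$ for which $\partial_v$ is a parallel null vector field on $E/\mathcal O_\K\times\hB$. Since $\lambda_*\partial_v=\lambda\partial_v$, the holonomy group of $\cL=\R\partial_v$ is then $\Lambda$. We may always multiply $B$ by a torus, so it suffices to treat $\dim B=\nu(\Lambda)$.

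\subsection{The reciprocal case}
The automorphism of $\K$ that inverts $\Lambda$ gives a second real embedding. So there is a $\Lambda$-invariant splitting $E=\R\oplus\R\oplus E'$ with linear coordinates $(v,u,y)$ and $u\circ\lambda=\lambda^{-1}u$. Let $B$ be a circle if $\Lambda$ is cyclic, and a closed surface of large genus otherwise.

Choose a Riemannian metric on $B$ and a metric on the flat vector bundle $(E'\times\hB)/\Lambda\to B$. Their sum is a Riemannian metric $h$ on $N:=E'\times\hB$ that is invariant under $\Lambda$ and under translations of $E'$. Choose a function $f$ on $\hB$ with $f\circ\lambda=\lambda^2f$. Then \eqref{wave} descends to $M$, and $\partial_v$ is parallel and null.

Over a small ball in $\hB$ with coordinates $x$, we can prescribe
\[
h=|dx|^2+e^{2x_1}|dy|^2,\qquad f=x_1+|x|^2.
\]
At $x=0$ the Hessian of $f$ is $2|dx|^2+|dy|^2$. So $M$ is special.

\subsection{The non-reciprocal case}
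Here we need a submersion $u:\hB\to\R$ with $u\circ\lambda=\lambda^{-1}u$ for all $\lambda\in\Lambda$. We define it on the universal covering of $B$.
\begin{enumerate}
\item If $\nu(\Lambda)=1$, then $\Lambda$ has a positive generator $\lambda$. Take $B=\R/\Z$ and $u(t)=\lambda^{-t}$.
\item If $\nu(\Lambda)=2$, let $\lambda_1,\lambda_2$ be generators with $|\lambda_1|\ne1$. Choose complex logarithms $z_1,z_2$ of them that are linearly independent over $\R$. Take $B=\C/(\Z z_1+\Z z_2)$ and $u(z)=\operatorname{Re}e^{-z}$.
\item If $\nu(\Lambda)=3$, take $B=\Sigma\times\R/\Z$. Here $\Sigma$ is a closed surface whose fundamental group maps onto $\Lambda$, and the circle is mapped to a positive element $\lambda_0\ne1$ of $\Lambda$. A section of the associated flat line bundle over $\Sigma$ that is transverse to the zero section gives an equivariant function $u_0$ with regular value $0$. Take $u=\lambda_0^{-t}u_0$.
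\end{enumerate}
Split $E=\R\oplus E'$ invariantly, with linear coordinates $(v,y)$. Choose an invariant Riemannian metric $h$ on $E'\times\hB$ as before. Then
\[
g:=2\,dv\,du+h
\]
is a Lorentzian metric that descends to $M$. The field $\partial_v$ is null and Killing, and its dual form $du$ is closed. So it is parallel.

Over a small ball in $\hB$ with coordinates $(u,x)$, we can prescribe $h=du^2+e^{2u}(|dx|^2+|dy|^2)$. In the coordinates $z:=e^u(x,y)$ and $v':=v+\frac12u-\frac12|z|^2$ the metric becomes
\[
g=2\,dv'\,du+|z|^2du^2+|dz|^2 .
\]
This has the form \eqref{wave} with a non-degenerate Hessian. So $M$ is special, and the proof of Theorem \ref{main} is complete.\qed

\subsection{Examples}
In low dimensions the theorem gives the following lists.

\begin{cor}
The infinite countable scaling groups of closed special Lorentzian manifolds are exactly
\begin{enumerate}
\item in dimension $3$, the groups generated by one real quadratic unit that is positive or has norm $1$;
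\item in dimension $4$, the infinite groups of units of a real quadratic field, and the groups generated by one positive cubic unit.
\end{enumerate}
\end{cor}

\begin{proof}
An infinite unit group has degree $d\ge2$. If $d=2$, it is generated by two elements, and it is reciprocal exactly if all its elements have norm $1$. If $d=3$, it is not reciprocal, since a cubic field has no automorphism of order $2$.
\end{proof}

The value $\nu=3$ does occur. Let $\Lambda$ be the group of all positive units of a totally real quartic field. It has rank $3$, and hence degree $4$. It is not reciprocal, because the fixed field of an involution would be a real quadratic field, and such a field contains positive units other than $1$. So $\Lambda$ is the scaling group of a closed special Lorentzian $m$-manifold if, and only if, $m\ge7$.

Finally, the group generated by $2$ occurs on non-compact manifolds \cite{BLL}, but by Theorem \ref{main} it occurs on no closed manifold of any dimension.

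\begin{thebibliography}{99}

\bibitem{ABZ} S.~Allout, A.~Belkacem and A.~Zeghib, \emph{On homogeneous 3-dimensional spacetimes: focus on plane waves}, preprint (2022).

\bibitem{BLL} H.~Baum, K.~L\"arz and T.~Leistner, \emph{On the full holonomy group of special Lorentzian manifolds}, arXiv:1204.5657.

\bibitem{BI} L.~B\'erard-Bergery and A.~Ikemakhen, \emph{On the holonomy of Lorentzian manifolds}, Proc. Sympos. Pure Math. 54, Part 2 (1993), 27--40.

\bibitem{Bre} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Car} Y.~Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque 116 (1984), 31--52.

\bibitem{DT} A.~Derdzinski and I.~Terek, \emph{Rank-one ECS manifolds of dilational type}, arXiv:2301.09558.

\bibitem{Fla} B.~Flamencourt, \emph{Locally conformally product structures}, arXiv:2205.02943.

\bibitem{Gal} A.~S.~Galaev, \emph{Metrics that realize all Lorentzian holonomy algebras}, Int. J. Geom. Methods Mod. Phys. 3 (2006), 1025--1045.

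\bibitem{HKMZ} M.~Hanounah, I.~Kath, L.~Mehidi and A.~Zeghib, \emph{Topology and dynamics of compact plane waves}, arXiv:2309.14955.

\bibitem{HM} M.~Hanounah and L.~Mehidi, \emph{On completeness of foliated structures, and null Killing fields}, arXiv:2403.15722.

\bibitem{Kob} S.~Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem{Lei} T.~Leistner, \emph{On the classification of Lorentzian holonomy groups}, J. Differential Geom. 76 (2007), 423--484.

\bibitem{MZ} L.~Mehidi and A.~Zeghib, \emph{On completeness and dynamics of compact Brinkmann spacetimes}, arXiv:2205.07243.

\bibitem{Noz} H.~Nozawa, \emph{Rigidity of the \'Alvarez class}, arXiv:0909.1125.

\bibitem{OT} K.~Oeljeklaus and M.~Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005), 161--171.

\bibitem{Ter} I.~Terek, \emph{Compact plane waves with parallel Weyl curvature}, arXiv:2407.07261.

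\end{thebibliography}

\end{document}
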